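# A short proof of asymptotic mixed normality for quasi-likelihood estimation from noisy nonsynchronous observations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ogihara proved that the block Gaussian quasi-maximum likelihood estimator of a diffusion parameter is asymptotically mixed normal when the observations are noisy and nonsynchronous. We give a short, self-contained proof. Its main step is a comparison between a sum of squares over the sampling times and the corresponding integral. The proof works in every dimension and under weaker sampling, smoothness and moment conditions. We also make explicit a centring condition that the original proof uses without stating it, and show that it cannot be omitted.

## 1. Introduction

**Known results.** Gloter and Jacod [GJ] introduced the block quasi-likelihood for a scalar diffusion observed with noise at $N$ equidistant times. They proved mixed normality at rate $N^{1/4}$ for blocks of $k$ observations, where $N^{1/2}\ll k\ll N^{3/4}$.

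Ogihara [O1, Theorem 2.1] treated two components observed at irregular, nonsynchronous times, with $N^{1/2+\varepsilon}\ll k\ll N^{2/3-\varepsilon}$. His proof expands the inverse covariance matrix in nested Neumann series. It writes the entries of tridiagonal inverses as products of continued fractions, averages and resizes the matrices term by term, and resums by residue calculus. It also needs combinatorial moment bounds of all orders, Sobolev's inequality and a separate identifiability argument. The sequel [O2] treats misspecified models in higher dimensions by the same method, under a restriction on the correlations that makes the series converge. I know of no other proof.

Reiß [R], Bibinger et al. [BHMR] and Holtz [H] obtain the Fisher information by spectral methods in Gaussian experiments. Their results do not give the limit law of this estimator.

**What is new.** We prove Ogihara's theorem without any of the machinery above. The proof rests on three observations.

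1. Pulled back to $L^2$ of a block, the inverse noise covariance is an empirical variance over the sampling times. All components then live in one space, so nonsynchronicity needs no separate treatment.
2. Every limit we need can be expressed through the Fisher information. For that quantity an operator-norm approximation, with no rate, is enough.
3. One random variable per block bounds all the relevant derivatives of the likelihood, uniformly in the parameters.

Beyond textbook probability, we use only Whittle's moment inequality for quadratic forms, stated in Section 5.

The proof also gives more. It allows any dimension with no restriction on the correlations, and the full range $N^{1/2}\ll k\ll N^{3/4}$. It needs only eight moments of the noise, no rate of convergence for the sampling intensities, and no lower bound on the gaps between observations.

One correction is needed. As printed, the theorem in [O1] allows biased errors in the observed covariate, and it is then false. Its proof assumes that these errors are nearly centred. Our condition (C) is weaker than what that proof uses, and it is automatic in the diffusion model $X=Y$. Section 7 gives the details. The separate results of [O1] on local asymptotic normality, convergence of moments and Bayes estimators are not considered here.

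**Borrowed ideas.** Blockwise trigonometric diagonalisation comes from [R, BHMR]. Comparing discrete and continuous quadratic forms is classical for smoothing splines [U, Co]. Our last step is Brown's proof of the martingale central limit theorem [B], combined with the orthogonality idea of Jacod [J].

## 2. The theorem

### Model

The probability space is a product of two factors. The first, with σ-field $\mathcal F^{(0)}$, carries a filtration $(\mathcal F_t)_{t\le T}$, a multidimensional $(\mathcal F_t)$-Wiener process $W$, and Itô processes
$$dY_t=\mu_t\,dt+b(t,X_t,\sigma_*)\,dW_t,\qquad dX_t=\mu^X_t\,dt+b^X_t\,dW_t .$$
Here $Y$ takes values in $\mathbb R^r$, $X$ takes values in an open set $O\subset\mathbb R^{d_2}$, and $\sigma_*$ lies in a bounded open set $\Lambda\subset\mathbb R^d$.

The first factor also carries the observation times for all stages $n$. They generate a σ-field $\Pi$ and are exogenous, in the sense that $\Pi\subset\mathcal F_0$. The second factor is generated by independent centred variables $\epsilon^{n,j}_i$ with variances $v_{*j}>0$.

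At stage $n$ we observe $Y^j_{t^j_i}+\epsilon^{n,j}_i$ at times $t^j_0<t^j_1<\cdots$. We also observe each coordinate of $X$ at its own times, with additive errors $\eta$. Let $\mathcal G_t$ be generated by $\mathcal F_t$ and the variables $\epsilon$, of all stages, attached to times before $t$. Errors $\eta$ attached to times before $t$ are assumed $\mathcal G_t$-measurable. We usually suppress $n$.

Write $c=bb^\top$, $c_t(\sigma)=c(t,X_t,\sigma)$ and $c_t=c_t(\sigma_*)$.

### Estimator

Let $N=N_n\to\infty$ be the order of the sampling frequency and $\ell=\ell_n$ the number of blocks. Put
$$h=T/\ell,\qquad s_m=mh,\qquad I_m=[s_{m-1},s_m),\qquad p=h\sqrt N .$$
Thus $\ell p=T\sqrt N$.

The vector $Z_m$ lists, for every component, the increments between consecutive noisy observations of $Y$ in $I_m$. Let $I^j_i$ be the corresponding time intervals. For a positive definite matrix $\Sigma$ and $v\in(0,\infty)^r$, set
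$$S_m(\Sigma,v)_{(j,i),(j',i')}=\Sigma_{jj'}\,|I^j_i\cap I^{j'}_{i'}|+v_j1_{\{j=j'\}}\big(2\cdot1_{\{i=i'\}}-1_{\{|i-i'|=1\}}\big),$$
$$L_m(\Sigma,v)=-\tfrac12Z_m^\top S_m(\Sigma,v)^{-1}Z_m-\tfrac12\log\det S_m(\Sigma,v).$$

Let $\hat X_m$ be the coordinatewise average of the observations of $X$ in a window, and let $\bar\eta_m$ be the same average of their errors. The window may be $I_m$, as printed in [O1], or $I_{m-1}$, as in [O2]. We treat both choices, and assume that with probability tending to one no window is empty.

Given an estimator $\hat v_n$ of $v_*$, let $\hat\sigma_n$ be a measurable maximiser over $\bar\Lambda$ of
$$H_n(\sigma)=\sum_{m=2}^{\ell}L_m\big(c(s_{m-1},\hat X_m,\sigma),\hat v_n\big).$$
Under the hypotheses below, this is well defined with probability tending to one.

### Hypotheses

**(H1)** On $[0,T]\times O\times\bar\Lambda$, the matrix $c$ is positive definite and $\partial_t^i\partial_x^j\partial_\sigma^kb$ is continuous for $2i+j\le2$ and $k\le2$. The processes $\mu,\mu^X,b^X$ are progressive with bounded paths. The variables $\epsilon^{n,j}_i$ have uniformly bounded eighth moments.

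**(H2)** We have $p\to\infty$ and $p=o(N^{1/4})$. There are positive continuous $\Pi$-measurable processes $a^j$, and numbers $\delta=o(N^{-1/2})$ with $h/\delta\in\mathbb N$, such that
$$\max_{j}\max_{0\le k<T/\delta}\left|\frac{\#\{i:t^j_i\in[k\delta,(k+1)\delta)\}}{N\delta}-a^j_{k\delta}\right|\xrightarrow{P}0 .$$
We call the intervals $[k\delta,(k+1)\delta)$ *cells*.

**(H3)** Almost surely, $\inf_{\sigma\ne\sigma_*}|\sigma-\sigma_*|^{-2}\int_0^T|c_t(\sigma)-c_t|^2dt>0$.

**(H4)** We have $\hat v_n-v_*=o_P(N^{-1/4})$ and $\max_mE[\,|\bar\eta_m|^4\mid\Pi]=O_P(h^2)$.

Let $\mathcal H_m$ be generated by $\mathcal G_{s_{m-2}}$, the increments of $W$ in $I_m$, and the variables $\epsilon^{n,j}_i$ attached to times in $I_m$. The centring condition is:

**(C)** $\max_mE\big[\,|E[\bar\eta_m\mid\mathcal H_m]|^2\,\big|\,\Pi\big]=o_P(N^{-1/2})$.

### Statement

Put $\alpha_t=\operatorname{diag}(a^j_t/v_{*j})$. For symmetric matrices $D,D'$, define
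$$\mathcal I_t(\Sigma)[D,D']=\frac1{2\pi}\int_0^\infty\operatorname{tr}\big[D(\Sigma+x^2\alpha_t^{-1})^{-1}D'(\Sigma+x^2\alpha_t^{-1})^{-1}\big]dx,$$
$$\Gamma_{kl}=\int_0^T\mathcal I_t(c_t)\big[\partial_{\sigma_k}c_t(\sigma_*),\partial_{\sigma_l}c_t(\sigma_*)\big]dt,\qquad \Gamma_n(\sigma)=-N^{-1/2}\partial_\sigma^2H_n(\sigma).$$
Let $\mathcal N$ be a standard normal vector independent of everything else.

**Theorem 1.** *Assume (H1)–(H4).*

*(a) $\Gamma$ is almost surely positive definite, $\hat\sigma_n\xrightarrow{P}\sigma_*$, and $\hat\Gamma_n:=\Gamma_n(\hat\sigma_n)\xrightarrow{P}\Gamma$.*

*(b) If (C) also holds, then, stably in law,*
$$N^{1/4}(\hat\sigma_n-\sigma_*)\to\Gamma^{-1/2}\mathcal N,\qquad N^{1/4}\hat\Gamma_n^{1/2}1_{\{\hat\Gamma_n>0\}}(\hat\sigma_n-\sigma_*)\to\mathcal N .$$

Section 7 checks that the hypotheses of [O1] imply (H1)–(H4), and that $\Gamma$ is the matrix $\Gamma_1$ of that paper.

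## 3. Reduction to three limits

Set $\mathcal Y_n(\sigma)=N^{-1/2}(H_n(\sigma)-H_n(\sigma_*))$ and
$$\mathcal Y(\sigma)=-\int_0^T\!\!\int_0^1 z\,\mathcal I_t(c_t+zD_t)[D_t,D_t]\,dz\,dt,\qquad D_t=c_t(\sigma)-c_t. \tag{1}$$

**Proposition 2.** *Assume (H1), (H2) and (H4). Then:*

*(i) $\sup_{\bar\Lambda}|\mathcal Y_n-\mathcal Y|\xrightarrow{P}0$.*

*(ii) $\sup_{|\sigma-\sigma_*|\le\varepsilon_n}|\Gamma_n(\sigma)-\Gamma|\xrightarrow{P}0$ whenever $\varepsilon_n\to0$.*

*(iii) Under (C), $N^{-1/4}\partial_\sigma H_n(\sigma_*)\to\Gamma^{1/2}\mathcal N$ stably in law.*

*Proof of Theorem 1.* The form $\mathcal I_t(\Sigma)$ is positive definite and continuous in $(t,\Sigma)$. So (1) and (H3) give $\mathcal Y(\sigma)\le-\lambda|\sigma-\sigma_*|^2$ for some random $\lambda>0$. Formula (1) also gives
$$\mathcal Y(\sigma_*+u)=-\tfrac12u^\top\Gamma u+o(|u|^2). \tag{2}$$
Hence $\Gamma$ is positive definite.

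Since $\mathcal Y_n(\hat\sigma_n)\ge0$, we have $\lambda|\hat\sigma_n-\sigma_*|^2\le\sup|\mathcal Y_n-\mathcal Y|$. Part (a) now follows from (i) and (ii).

With probability tending to one, $\hat\sigma_n$ is a critical point lying in a ball around $\sigma_*$ inside $\Lambda$. Then
$$N^{-1/4}\partial_\sigma H_n(\sigma_*)=\Big(\int_0^1\Gamma_n\big(\sigma_*+z(\hat\sigma_n-\sigma_*)\big)dz\Big)N^{1/4}(\hat\sigma_n-\sigma_*).$$
Part (b) follows from (ii) and (iii). ∎

### Localisation

It suffices to prove Proposition 2 along a further subsequence of any given subsequence. We may also discard, or change the data on, events of arbitrarily small probability. This allows three standard reductions.

First, pass to a subsequence along which the $\Pi$-measurable convergences in our hypotheses hold almost surely. Apply Egorov's theorem and condition on a $\Pi$-measurable event of probability close to one. We may then assume that these convergences are uniform, that $C^{-1}\le a^j\le C$, and that
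$$\text{each cell in }I_m\text{ contains }(1+o(1))N\delta\,a^j_{s_{m-1}}\text{ of the times }t^j_i. \tag{3}$$
Set $\eta=0$ on the $\Pi$-measurable event where the maximum in (H4) exceeds $Ch^2$. Then $\|\bar\eta_m\|_4\le C\sqrt h$.

Second, truncate $\mu,\mu^X,b^X$ and stop $X$, so that these coefficients are bounded and $X$ stays in a compact subset of $O$. Put $x_m=X_{s_{m-2}}$ and $\Delta_m=\hat X_m-x_m$. For either choice of window,
$$\Delta^k_m=\int_{s_{m-2}}^{s_m}w^k_t\,dX^k_t+\bar\eta^k_m,\qquad\text{so}\qquad\|\Delta_m\|_4\le C\sqrt h. \tag{4}$$
Here $w^k_t\in[0,1]$ is the fraction of the averaged observation times that exceed $t$. It is $\Pi$-measurable.

Third, (4) and $\ell h^2\to0$ give $\max_m|\Delta_m|\xrightarrow{P}0$. Using a smooth cutoff in $x$, we may therefore make $c$ equal to the identity outside a neighbourhood of that compact set. Then $c$ is defined for all $x$, and its derivatives in (H1) are bounded and uniformly continuous. We also replace $\hat v_n$ by $v_*$ when it is not close to $v_*$. All arguments of $L_m$ now lie in a fixed compact convex set
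$$\Theta=\{(\Sigma,v):C_0^{-1}\le\Sigma\le C_0,\ C_0^{-1}\le v_j\le C_0\}.$$

From now on, $C$, $O(\cdot)$ and $o(\cdot)$ are deterministic and uniform in $m$ and over $\Theta$. We write $|\cdot|$ for Hilbert norms, $\|\cdot\|$ for the operator norm and $\|\cdot\|_q$ for the $L^q(P)$ norm.

## 4. One block

This section is deterministic. Fix a block $I=[s,s+h)$ and drop the index $m$. Let $\mathbb H=L^2(I;\mathbb R^r)$, on which $r\times r$ matrices act pointwise. For $f\in\mathbb H$, write $F(t)=\int_s^tf$.

Let $\nabla$ be the matrix that takes consecutive differences within each component, and define
$$Jf=\Big(\int_{I^j_i}f^j\Big)_{j,i}=\nabla\big(F^j(t^j_i)\big)_{j,i}.$$
Then $S=J\Sigma J^*+V$, where $V$ equals $v_j\nabla\nabla^\top$ on component $j$. Put
$$B=J^*S^{-1},\qquad R=J^*S^{-1}J,\qquad K=J^*V^{-1}J,\qquad G=BZ .$$
Writing $\partial$ for differentiation in $\Sigma$, we have
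$$\partial L[D]=\tfrac12\langle G,DG\rangle-\tfrac12\operatorname{tr}(DR),\qquad \partial^2L[D,D']=-\langle G,DRD'G\rangle+\tfrac12\operatorname{tr}(DRD'R). \tag{5}$$

The identity $(1+K\Sigma)J^*=J^*V^{-1}S$ gives $(1+K\Sigma)R=K$. Hence $(1+K\Sigma)^{-1}=1-R\Sigma$, and
$$B=(1-R\Sigma)J^*V^{-1},\qquad \Sigma-\Sigma R\Sigma=(\Sigma^{-1}+K)^{-1}. \tag{6}$$

On each component, $\nabla^\top(\nabla\nabla^\top)^{-1}\nabla$ is the orthogonal projection onto $(\ker\nabla)^\perp$, so it subtracts the mean. This gives the key formula
$$\langle f,Kf\rangle=\sum_{j}v_j^{-1}\min_{z\in\mathbb R}\sum_{i:\,t^j_i\in I}\big(F^j(t^j_i)-z\big)^2. \tag{7}$$

**Lemma 3.** *(a) We have $\|R\|\le C$ and $\operatorname{tr}R\le Cp$. Also $|B\nabla e|^2\le Ch$ for every coordinate vector $e$.*

*(b) For $v=v_*$ and bounded symmetric matrices $D,D'$,*
$$\tfrac12\operatorname{tr}(DRD'R)=p\,\mathcal I_s(\Sigma)[D,D']+o(p).$$

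*Proof.* (a) By (6), $0\le R\le\Sigma^{-1}$. Since $S\ge V$, we also have $R\le K$.

Cut $I$ into $\lceil p\rceil$ equal pieces, and let $\mathbb H_0$ be the space of functions that are constant on each piece. It has dimension $r\lceil p\rceil$, so it contributes at most $Cp$ to $\operatorname{tr}R$.

For $f\perp\mathbb H_0$ we have $F^j(t)=\int_{t^-}^tf^j$, where $t^-$ is the left end of the piece containing $t$. Take $z=0$ in (7) and sum over an orthonormal basis of $\mathbb H_0^\perp$. By Bessel's inequality and (3), this subspace contributes at most
$$C\sum_{j,i}\big(t^j_i-(t^j_i)^-\big)\le C\,Nh\cdot h/p=Cp .$$

Finally, $\langle f,J^*V^{-1}\nabla e\rangle$ is $v_j^{-1}$ times the deviation of one value $F^j(t^j_i)$ from the mean of these values. It is therefore at most $C\sqrt h\,|f|$. The bound on $B\nabla e$ follows from (6).

(b) Let $K^0$ be the continuous version of (7):
$$\langle f,K^0f\rangle=\sum_jv_j^{-1}\min_z\int_I(F^j(t)-z)^2\,Na^j_s\,dt .$$
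Fix a component $j$ and omit it from $f$ and $F$. Let $\nu$ be the counting measure of its observation times in $I$, and let $\nu^0=Na^j_s\,dt$. Let $\bar F$ be the step function that agrees with $F$ at the left end of each cell.

On a cell, $|F-\bar F|^2\le\delta\int_{\rm cell}f^2$. Both measures give each cell mass at most $CN\delta$. So in both $L^2(\nu)$ and $L^2(\nu^0)$, the norm of $F-\bar F$ is at most $C\sqrt N\delta\,|f|=o(1)|f|$. By (3), the two norms of the step function $\bar F-z$ agree up to a factor $1+o(1)$. Therefore, uniformly in $z$,
$$\big|\,|F-z|_{L^2(\nu)}-|F-z|_{L^2(\nu^0)}\big|\le o(1)\big(|F-z|_{L^2(\nu^0)}+|f|\big).$$
Square the resulting upper and lower bounds, minimise over $z$, and sum over $j$. Since $\Sigma^{-1}\ge C_0^{-1}$, we obtain
$$(1-o(1))(\Sigma^{-1}+K^0)\le\Sigma^{-1}+K\le(1+o(1))(\Sigma^{-1}+K^0).$$
Define $R^0$ by $\Sigma-\Sigma R^0\Sigma=(\Sigma^{-1}+K^0)^{-1}$. Inversion reverses operator inequalities, and both inverses have norm at most $C_0$. Hence (6) gives $\|R-R^0\|=o(1)$.

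The functions $\sin(\pi k(t-s)/h)$, $k\ge1$, form an orthogonal basis of $L^2(I)$, and their centred primitives are orthogonal cosines. So on the $k$th mode,
$$K^0=\Big(\frac p{\pi k}\Big)^2\alpha_s,\qquad R^0=\Big(\Sigma+\Big(\frac{\pi k}p\Big)^2\alpha_s^{-1}\Big)^{-1}.$$
Thus $\operatorname{tr}R^0\le Cp$. Moreover $\frac12\operatorname{tr}(DR^0D'R^0)=p\,\mathcal I_s(\Sigma)[D,D']+O(1)$, by a Riemann sum of mesh $\pi/p$ for an integrable function of bounded variation. Finally,
$$|\operatorname{tr}(DRD'R)-\operatorname{tr}(DR^0D'R^0)|\le C\|R-R^0\|(\operatorname{tr}R+\operatorname{tr}R^0)=o(p).\qquad∎$$

**Lemma 4.** *Fix any $\theta_0\in\Theta$. Every partial derivative of $L$ of order at most three that involves $\Sigma$ at least once is bounded on $\Theta$ by $C(p+|G(\theta_0)|^2)$.*

*Proof.* Differentiating $B=J^*S^{-1}$ and using (6) gives
$$dB=-\big[R\,d\Sigma+(1-R\Sigma)\operatorname{diag}(dv_j/v_j)\big]B .$$
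The same linear equation holds for $G=BZ$ and $R=BJ$, and its coefficient is bounded by Lemma 3(a). Gronwall's inequality along segments gives $|G(\theta)|\le C|G(\theta_0)|$.

By iteration, each first or second derivative of $G$ is a bounded operator applied to $G$, and likewise for $R$. Now differentiate the first formula in (5) and use $\operatorname{tr}R\le Cp$. ∎

## 5. Quadratic forms

Write $E_m=E[\,\cdot\mid\mathcal G_{s_m}]$. We use two elementary facts.

**Negligible arrays.** Call $(\rho_m)$ *negligible* if $\rho_m$ is $\mathcal G_{s_m}$-measurable and
$$\|\rho_m\|_2\le Cp\sqrt h,\qquad\sum_m\|E_{m-2}\rho_m\|_1=o(N^{1/4}).$$
In that case $\sum_m\rho_m=o_P(N^{1/4})$. Indeed, the variables $\rho_m-E_{m-2}\rho_m$ are orthogonal at lags of two or more. Their sum therefore has $L^2$ norm $O(p\sqrt{h\ell})=O(p)=o(N^{1/4})$.

**Asymptotic orthogonality.** Suppose that random functions $\phi_m$ on $I_m$ satisfy
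$$E_{m-1}\phi_m(t)=0,\qquad E\int_{I_m}|\phi_m|^2dt\le Cp. \tag{8}$$
Then, for every fixed progressive process $\gamma\in L^2(dt\otimes P)$,
$$\sum_m\Big\|E_{m-1}\int_{I_m}\phi_m(t)\cdot\gamma_t\,dt\Big\|_1=o(N^{1/4}). \tag{9}$$
To see this, note that $\gamma_{t-h}$ is $\mathcal G_{s_{m-1}}$-measurable for $t\in I_m$. So we may replace $\gamma_t$ by $\gamma_t-\gamma_{t-h}$. Cauchy–Schwarz then bounds the sum by $C\sqrt{\ell p}\,\big(E\int_h^T|\gamma_t-\gamma_{t-h}|^2dt\big)^{1/2}$. This is $o(N^{1/4})$ because translation is continuous in $L^2$.

**Freezing the coefficient.** Put $\beta_m=b(s_{m-1},x_m,\sigma_*)$ and $\Sigma_m=\beta_m\beta_m^\top$. Unless stated otherwise, $B,R,G$ are now evaluated at $(\Sigma_m,v_*)$. By Itô's formula, $b_t:=b(t,X_t,\sigma_*)$ is an Itô process with bounded coefficients. So for $t\in I_m$,
$$E_{m-2}|b_t-\beta_m|^4\le Ch^2,\qquad|E_{m-2}(b_t-\beta_m)|\le Ch. \tag{10}$$

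Write $Jf=\int\chi(t)f(t)dt$, where $\chi(t)$ is a matrix of indicators. Then $Z=\int\chi\,dY+\nabla\epsilon$. The kernel $\kappa(t)=B\chi(t):\mathbb R^r\to\mathbb H$ of $R$ satisfies $\int|\kappa|_{\rm HS}^2dt=\operatorname{tr}R^2\le Cp$. We have
$$G=\tilde G+G',\qquad \tilde G=\int_{I_m}\kappa\beta_m\,dW+B\nabla\epsilon,\qquad G'=\int_{I_m}\kappa\,(b_t-\beta_m)\,dW+R\mu .$$

**Lemma 5.** *Let $A=A_m$ be $\mathcal F_{s_{m-2}}$-measurable operators on $\mathbb H$ with $\|A\|\le C$. Define $Q(A)$ and $\rho(A)$ by*
$$Q(A)=\langle\tilde G,A\tilde G\rangle-\operatorname{tr}(AR),\qquad\langle G,AG\rangle=\operatorname{tr}(AR)+Q(A)+\rho(A).$$

*(a) We have $E_{m-1}Q(A)=0$ and $\|Q(A)\|_4\le C\sqrt p$. For symmetric $A$,*
$$E_{m-1}Q(A)^2=2\operatorname{tr}(ARAR)+O(ph).$$

*(b) Integrating out the noise in $Q(A)$ gives $\int_{I_m}\phi_m\cdot dW$, where $\phi_m$ satisfies (8).*

*(c) The array $\rho(A)$ is negligible.*

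*Proof.* We may assume that $A$ is symmetric.

(a) Cut $I_m$ at all observation times and condition on $\mathcal G_{s_{m-1}}$. Then $\tilde G=\sum_i\zeta_ig_i$ with fixed vectors $g_i\in\mathbb H$. The $\zeta_i$ are the standardised Brownian increments and noise variables, and they are independent. The covariance of $\tilde G$ is $\sum_i g_i\otimes g_i=BSB^*=R$.

With $q_{ik}=\langle g_i,Ag_k\rangle$, it follows that
$$Q(A)=\sum_{i,k}q_{ik}(\zeta_i\zeta_k-E\zeta_i\zeta_k),\qquad\sum_{i,k}q_{ik}^2=\operatorname{tr}(ARAR)\le Cp .$$
Whittle's inequality [W, Theorem 2] states that such a centred quadratic form, in independent centred variables with bounded eighth moments, has $L^4$ norm at most $C(\sum q_{ik}^2)^{1/2}$. This gives the moment bound.

The variance is $2\sum q_{ik}^2+\sum_i(E\zeta_i^4-3)q_{ii}^2$. Only noise variables contribute to the last sum, and for these $|g_i|^2\le Ch$ by Lemma 3(a). So that sum is $O(h\operatorname{tr}R)=O(ph)$.

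(b) Let $G^W_t=\int_{s_{m-1}}^t\kappa\beta_m\,dW$. Integrating out the noise leaves $\langle G^W_{s_m},AG^W_{s_m}\rangle$ minus its conditional mean. By Itô's formula, this equals $\int_{I_m}\phi_m\cdot dW$ with $\phi_m(t)=2\beta_m^\top\kappa(t)^*AG^W_t$. Clearly $E_{m-1}\phi_m(t)=0$, and $E\int|\phi_m|^2dt\le EQ(A)^2\le Cp$.

(c) We have $\rho(A)=\langle G',AG'\rangle+2\langle G',A\tilde G\rangle$. Part (a) with $A=1$ gives $\|\tilde G\|_4\le C\sqrt p$. The Hilbert-space Burkholder inequality, (10) and $|R\mu|\le C\sqrt h$ give $\|G'\|_4\le C\sqrt{ph}$. Hence $\|\rho(A)\|_2\le Cp\sqrt h$, and $\langle G',AG'\rangle$ has $L^1$ norm $O(ph)$.

For the cross term, the Itô isometry gives
$$E_{m-2}\langle G',A\tilde G\rangle=\int_{I_m}\operatorname{tr}\big[\kappa^*A\kappa\,\beta_m\,E_{m-2}(b_t-\beta_m)^\top\big]dt+E_{m-2}\int_{I_m}(RA\tilde G)(t)\cdot\mu_t\,dt .$$
The first integral is $O(ph)$ by (10). The $O(ph)$ terms sum over $m$ to $O(p)=o(N^{1/4})$. The last term is covered by (9), since $RA\tilde G$ satisfies (8). ∎

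Taking $A=1$ shows that the bound $M_m:=p+|G|^2$ from Lemma 4 satisfies
$$\|M_m\|_2\le Cp,\qquad\sum_mM_m=O_P(\sqrt N). \tag{11}$$

## 6. Proof of Proposition 2

### Parts (i) and (ii)

The summands of $\mathcal Y_n$ and $\Gamma_n$ are built from derivatives of $L_m$ that involve $\Sigma$. For $\mathcal Y_n$, this is seen by integrating $\partial L_m$ along a segment. Lemma 4 and (11) therefore have two consequences.

First, $\mathcal Y_n$ and $\Gamma_n$ have a fixed modulus of continuity in $\sigma$, up to a factor $O_P(1)$. So it suffices to prove that $\mathcal Y_n(\sigma)\xrightarrow{P}\mathcal Y(\sigma)$ for each $\sigma$ and that $\Gamma_n(\sigma_*)\xrightarrow{P}\Gamma$.

Second, we may replace $(\hat X_m,\hat v_n)$ by $(x_m,v_*)$. By (4), the error is at most
$$CN^{-1/2}\sum_mM_m\big(|\Delta_m|+|\hat v_n-v_*|\big)=o_P(1).$$

Let $D=c(s_{m-1},x_m,\sigma)-\Sigma_m$, and let a subscript $z\in[0,1]$ denote evaluation at $(\Sigma_m+zD,v_*)$. The resolvent identity gives $B_z=P_zB$, where $P_z=1-zR_zD$. Hence
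$$G_z=P_zG,\qquad P_zRP_z^*=R_zP_z^*=R_z-zR_zDR_z .$$
Apply Lemma 5 with $A=P_z^*DP_z$. Both $Q(A)$ and $\rho(A)$ are $o(p)$ in $L^2$. So (5) and Lemma 3(b) give
$$\partial L_m(\Sigma_m+zD)[D]=-\tfrac z2\operatorname{tr}(DR_zDR_z)+o_{L^2}(p)=-pz\,\mathcal I_{s_{m-1}}(\Sigma_m+zD)[D,D]+o_{L^2}(p).$$
Integrate over $z$, multiply by $N^{-1/2}=h/p$, and sum over $m$. The result is a Riemann sum for (1), up to $o_P(1)$. This proves (i).

For any bounded $\mathcal F_{s_{m-2}}$-measurable symmetric matrices $D,D'$, formula (5) at $(\Sigma_m,v_*)$ reads
$$\partial L_m[D]=\tfrac12(Q+\rho)(D),\qquad\partial^2L_m[D,D']=-\tfrac12\operatorname{tr}(DRD'R)-(Q+\rho)(DRD'). \tag{12}$$
By the chain rule and Lemma 3(b), the $m$th summand of $\partial_{\sigma_k}\partial_{\sigma_l}H_n(\sigma_*)$ is therefore
$$-p\,\mathcal I_{s_{m-1}}(\Sigma_m)[\partial_{\sigma_k}c,\partial_{\sigma_l}c]+o_{L^2}(p),$$
with the derivatives of $c$ taken at $(s_{m-1},x_m,\sigma_*)$. Summing over $m$ proves (ii).

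### Part (iii): reduction to a martingale

Fix $u\in\mathbb R^d$ and put
$$D_m(x)=u\cdot\partial_\sigma c(s_{m-1},x,\sigma_*),\qquad\psi_m(x)=\partial L_m\big(c(s_{m-1},x,\sigma_*),v_*\big)[D_m(x)].$$
By Lemma 4, (11) and (H4),
$$u\cdot\partial_\sigma H_n(\sigma_*)=\sum_m\psi_m(\hat X_m)+o_P(N^{1/4}).$$
We expand $\psi_m$ around $x_m$. By (12) and Lemma 4,
$$\psi_m(x_m)=\tfrac12(Q+\rho)(D_m(x_m)),\qquad\partial_{x^k}\psi_m(x_m)=y_k+(Q+\rho)(A_k),\qquad|\partial_x^2\psi_m|\le CM_m .$$
Here $y_k$ and $A_k$ are $\mathcal F_{s_{m-2}}$-measurable, with $|y_k|\le Cp$ and $\|A_k\|\le C$.

The terms $\rho(A_k)\Delta^k_m$ and $M_m|\Delta_m|^2$ have $L^1$ norm $O(ph)$, so their sums are $O_P(p)=o_P(N^{1/4})$.

We claim that the remaining first-order term, $(y_k+Q(A_k))\Delta_m^k$, is negligible. It is $\mathcal G_{s_m}$-measurable, and its $L^2$ norm is $O(p\sqrt h)$. To bound its conditional mean given $\mathcal G_{s_{m-2}}$, split $\Delta^k_m$ into three parts using (4).

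- The drift of $X$ contributes $O(ph)$ per block.
- The error $\bar\eta^k_m$ contributes $o(pN^{-1/4})$ per block in $L^1$. This follows from (C), because $y_k+Q(A_k)$ is $\mathcal H_m$-measurable.
- By Lemma 5(b) and the Itô isometry, the martingale part of $X$ contributes $E_{m-2}\int_{I_m}w^k_t\,\phi_m(t)\cdot b^{X,k}_t\,dt$, where $b^{X,k}$ is the $k$th row of $b^X$. Here (9) applies to $w^k\phi_m$.

Each contribution sums to $o(N^{1/4})$, which proves the claim. Therefore
$$N^{-1/4}u\cdot\partial_\sigma H_n(\sigma_*)=\sum_m\xi_m+o_P(1),\qquad\xi_m=\tfrac12N^{-1/4}Q(D_m(x_m)).$$

### Part (iii): the stable limit

By Lemmas 5(a) and 3(b), we have $E_{m-1}\xi_m=0$, $\|\xi_m\|_4\le C\sqrt h$, and
$$\tau_m:=E_{m-1}\xi_m^2=h\,\mathcal I_{s_{m-1}}(\Sigma_m)[D_m(x_m),D_m(x_m)]+o(h).$$
So $\sum_m\tau_m$ is bounded and converges to $u^\top\Gamma u$. It remains to show that, for every bounded random variable $U$,
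$$E\big[Ue^{\mathrm i\sum_m\xi_m}\big]\to E\big[Ue^{-u^\top\Gamma u/2}\big]. \tag{13}$$

By $L^1$ approximation, we may assume that $U$ depends only on $\mathcal F^{(0)}$ and on the noise of finitely many stages. The $\xi_m$ depend only on $\mathcal F^{(0)}$ and on the noise of stage $n$. For large $n$, we may thus replace $U$ by $E[U\mid\mathcal F^{(0)}]$ on both sides. So assume that $U$ is $\mathcal F^{(0)}$-measurable.

The variables $\mathcal E_m=\exp\sum_{2\le k\le m}(\mathrm i\xi_k+\tau_k/2)$ are uniformly bounded, and $\mathcal E_1=1$. By Taylor's formula,
$$\mathcal E_m-\mathcal E_{m-1}=\mathrm i\,\mathcal E_{m-1}\xi_m-\tfrac12\mathcal E_{m-1}(\xi_m^2-\tau_m)+O_{L^1}(h^{3/2}).$$
The middle terms are martingale differences with $L^2$ norm $O(h)$. Summing over $m$ gives
$$E[U\mathcal E_\ell]=E[U]+\mathrm i\sum_mE[U\mathcal E_{m-1}\xi_m]+O(\sqrt h).$$

Given $\mathcal F^{(0)}$, the variables $\mathcal E_{m-1}$ and $\xi_m$ depend on disjoint sets of noise variables. Also, $z_m=E[\mathcal E_{m-1}\mid\mathcal F^{(0)}]$ is bounded and $\mathcal F_{s_{m-1}}$-measurable. Let $\int_0^T\gamma\cdot dW$ be the orthogonal projection of $U$ onto the closed subspace of Itô integrals in $L^2(P)$. By Lemma 5(b),
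$$E[U\mathcal E_{m-1}\xi_m]=\tfrac12N^{-1/4}E\Big[U\int_{I_m}z_m\phi_m\cdot dW\Big]=\tfrac12N^{-1/4}E\Big[z_m\int_{I_m}\phi_m\cdot\gamma\,dt\Big].$$
By (9), the sum of these terms tends to zero. Hence $E[U\mathcal E_\ell]\to E[U]$. Applying this to $Ue^{-u^\top\Gamma u/2}$ in place of $U$ gives (13).

This proves Proposition 2, and with it Theorem 1. ∎

## 7. Comparison with Ogihara's statement

Numbering refers to the arXiv version of [O1]. There $r=2$, $N=b_n$ and $\ell=[b_n/k_n]$, so $p\asymp k_nb_n^{-1/2}$.

Our $\mathcal F_t$ is that paper's $\mathcal F^{(0)}_t\vee\Pi$. Independence of the sampling times is understood to mean that $W$ remains a Wiener process for this filtration. This is how it is used in [O1, Appendix A.2], and [O2] explicitly assumes independence from the whole filtration.

### The hypotheses

- [A1] implies (H1).
- The conditions on $k_n$ give $p\to\infty$ and $p=o(N^{1/6})$. Let $\eta_0\in(0,1/2)$ be the exponent called $\eta$ in [A2], and apply [A2] to the cells of length $\delta=h/\lceil hN^{1-\eta_0}\rceil$. Counting points instead of intervals changes each count by at most two, while $N\delta\to\infty$. This gives (H2).
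- In [A3], the integrand of $-\mathcal Y_0$ is a Kullback–Leibler divergence between centred Gaussian laws. Along each path it is at most a constant times $|c_t(\sigma)-c_t|^2$. So [A3] implies (H3).
- [V], together with point 5 of [A1] for $q=4$, implies (H4).

Poisson sampling satisfies (H2) with $\delta\asymp N^{-3/4}$, by Chernoff's bound. Its smallest gap is of order $N^{-2}$, so it does not satisfy the lower bound on gaps in [A2].

### The limit

Since $\int_0^\infty\log(1+\lambda/x^2)\,dx=\pi\sqrt\lambda$, we have
$$\Phi_t(\Sigma):=\operatorname{tr}\big[(\alpha_t^{1/2}\Sigma\alpha_t^{1/2})^{1/2}\big]=\frac1\pi\int_0^\infty\log\det(1+x^{-2}\alpha_t\Sigma)\,dx .$$
Differentiating twice gives $\partial^2\Phi_t=-2\mathcal I_t$. Integration by parts in (1) then yields
$$\mathcal Y(\sigma)=\frac12\int_0^T\Big\{\partial\Phi_t(c_t(\sigma))[D_t]-\Phi_t(c_t(\sigma))+\Phi_t(c_t)\Big\}dt .$$
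For $r=2$, we have $\Phi(\Sigma)^2=\operatorname{tr}(\alpha\Sigma)+2\sqrt{\det(\alpha\Sigma)}$. In the notation of [O1], this means $\sqrt2\,\Phi=\varphi(\operatorname{tr}(\alpha\Sigma),\det(\alpha\Sigma))$, and
$$\tfrac12\partial\Phi(\Sigma)[D]=\frac{\sqrt{\det\Sigma}\,\operatorname{tr}(\alpha D)+\sqrt{\det\alpha}\,(\Sigma_{22}D_{11}+\Sigma_{11}D_{22}-2\Sigma_{12}D_{12})}{2\sqrt2\,\sqrt{\det\Sigma}\;\varphi(\operatorname{tr}(\alpha\Sigma),\det(\alpha\Sigma))}.$$
So $\mathcal Y$ is exactly the function $\mathcal Y_1$ of [O1]. By (2), $\Gamma=-\partial_\sigma^2\mathcal Y_1(\sigma_*)=\Gamma_1$.

### The centring condition

Condition (C) holds in each of the following cases.

1. **The setting of the original proof.** The proof of [O1, Lemma 4.4] treats $\hat X_m$ as $\mathcal G_{s_{m-1}}$-measurable, as it is for the window $I_{m-1}$. It also uses that $E[\hat X_m-X_{s_{m-1}}\mid\mathcal G_{s_{m-2}}]$ is of order $h$, up to factors $N^{o(1)}$. Given $\Pi$, the Brownian increments and noise in $I_m$ are independent of $\mathcal G_{s_{m-1}}$. Hence $E[\bar\eta_m\mid\mathcal H_m]=E[\bar\eta_m\mid\mathcal G_{s_{m-2}}]$, which is then of order $hN^{o(1)}$. Since $h=o(N^{-1/3})$ there, (C) follows.

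2. **Errors that average out.** For either window, it suffices that $\max_mE[\,|\bar\eta_m|^2\mid\Pi]=o_P(N^{-1/2})$. This covers $\eta=0$. It also covers the diffusion model $X=Y$, $\eta=\epsilon$, where the left side is $O_P(1/(Nh))=O_P(N^{-1/2}/p)$.

3. **The printed hypotheses, unless $X$ is sampled very sparsely.** Let $n_X$ be the smallest number of observations of a coordinate of $X$ in a window. As printed, point 5 of [A1] with $q=2$ gives $\max_m E[\,|\bar\eta_m|^2\mid\Pi]=O_P(h/n_X)$. So (C) holds whenever $n_X/p\xrightarrow{P}\infty$. For comparison, $Y$ has of order $p\sqrt N$ observations per block.

**The condition cannot be omitted.** Take $T=1$, $N=n$, $k_n=n^{3/5}$, observation times $i/n$, Gaussian noise and $\hat v_n=v_*$. Let
$$\mu=0,\qquad X\equiv0,\qquad b(t,x,\sigma)=e^{x+\sigma}\,\mathrm{Id}_2,\qquad\Lambda=(-1,1),\qquad\sigma_*=0 .$$
Observe $X$ once per block, with the deterministic error $\eta=\sqrt h$. Then [A1]–[A3] and [V] hold as printed, with $\eta_0=1/3$ and $a^j\equiv1$ in [A2].

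For either window, $H_n(\sigma)=H_n^0(\sigma+\sqrt h)$, where $H^0_n$ is the quasi-likelihood computed with $\eta=0$. By Theorem 1(a), $\hat\sigma_n+\sqrt h$ tends to zero in probability, and it is a critical point of $H_n^0$ with probability tending to one. Proposition 2(ii) and (iii), applied to $H_n^0$, show that it is $O_P(N^{-1/4})$. Hence
$$N^{1/4}(\hat\sigma_n-\sigma_*)=-\sqrt p+O_P(1)\xrightarrow{P}-\infty .$$

## References

[B] B. M. Brown, Martingale central limit theorems, *Ann. Math. Statist.* 42 (1971), 59–66.

[BHMR] M. Bibinger, N. Hautsch, P. Malec and M. Reiß, Estimating the quadratic covariation matrix from noisy observations: local method of moments and efficiency, *Ann. Statist.* 42 (2014), 1312–1346.

[Co] D. D. Cox, Multivariate smoothing spline functions, *SIAM J. Numer. Anal.* 21 (1984), 789–813.

[GJ] A. Gloter and J. Jacod, Diffusions with measurement errors. II. Optimal estimators, *ESAIM Probab. Stat.* 5 (2001), 243–260.

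[H] S. Holtz, Asymptotic efficiency for covariance estimation under noise and asynchronicity, arXiv:1809.02360.

[J] J. Jacod, On continuous conditional Gaussian martingales and stable convergence in law, *Séminaire de Probabilités XXXI*, Lecture Notes in Math. 1655, Springer, 1997, 232–246.

[O1] T. Ogihara, Parametric inference for nonsynchronously observed diffusion processes in the presence of market microstructure noise, *Bernoulli* 24 (2018), 3318–3383; arXiv:1412.8173.

[O2] T. Ogihara, Misspecified diffusion models with high-frequency observations and an application to neural networks, arXiv:1912.11832.

[R] M. Reiß, Asymptotic equivalence for inference on the volatility from noisy observations, *Ann. Statist.* 39 (2011), 772–802.

[U] F. Utreras, Natural spline functions, their associated eigenvalue problem, *Numer. Math.* 42 (1983), 107–117.

[W] P. Whittle, Bounds for the moments of linear and quadratic forms in independent variables, *Theory Probab. Appl.* 5 (1960), 302–305.
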